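\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bbS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\title[Moduli of toric coisotropic submanifolds]{Moduli of Toric Coisotropic Submanifolds\\ and Complete Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth local moduli space of a generic toric coisotropic submanifold, in a class of Jacobi manifolds which includes symplectic, Poisson and contact ones. If the codimension and the dimension of the orbit space are both at least two, every nearby coisotropic submanifold is Hamiltonian equivalent to exactly one toric submanifold. Hence the moduli space is an open subset of a Fr\'echet space. The proof rests on a normal form theorem: every small commuting perturbation of a generic pair of functions of the actions is completely integrable, in any number of degrees of freedom. There is no Diophantine condition, and all invariant tori survive.
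\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Oh and Park \cite{OP} showed that the formal deformations of a coisotropic submanifold $S$ of a symplectic manifold are controlled by an $L_\infty$-algebra. Their construction was extended to Poisson manifolds in \cite{CF} and to locally conformal symplectic manifolds in \cite{LO}. L\^e, Oh, Tortorella and Vitagliano \cite{LOTV} extended it to all Jacobi manifolds. The object behind this theory is the space of \emph{smooth} coisotropic submanifolds near $S$, modulo Hamiltonian isotopies. Under convergence hypotheses it is a space of Maurer--Cartan elements modulo gauge \cite{SZ1,SZ2,LOTV}, but this description does not solve the equation. Oh and Park asked whether the smooth problem is unobstructed whenever the formal one is \cite[Question 11.2]{OP}.

Apart from the Lagrangian and Legendrian cases, the classical results are of two kinds. There are obstructed examples \cite{Za,OP,Ki,To,LOTV}, and there are unobstructedness or rigidity theorems for deformations which keep the characteristic foliation fixed \cite{Ru,To,Ge,GT}. The latter apply to all deformations when that foliation is known to be rigid. The standard obstructed examples are level sets of affine functions of action variables. This makes it natural to ask what happens to a general submanifold defined by equations in the actions. We call such a submanifold $S=\T^n\times Z$ \emph{toric}. For hypersurfaces this is the perturbation problem for integrable systems. KAM theory saves a Cantor family of tori \cite{Po}, the resonant ones break up, and no classification is expected.

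The first purpose of this paper is to show that higher codimension behaves in the opposite way. Suppose that $Z$ is closed and satisfies a condition which we call \emph{coprimality}. It is open and dense as soon as $\dim Z\ge2$ and $\operatorname{codim}Z\ge2$ (Proposition \ref{prop:generic}). Then \emph{every coisotropic submanifold near $S$ is Hamiltonian equivalent to a unique toric one} (Theorem \ref{thm:moduli}). So the local moduli space is a neighborhood of zero in $\Gamma(NZ)$. This space is also the first cohomology of the deformation complex, and every infinitesimal deformation is tangent to a smooth one (Theorem \ref{thm:unobstructed}). This happens although the obstruction space is infinite dimensional and the characteristic foliation is not rigid. The symplectic, regular Poisson and contact cases are treated together.

The second purpose is to prove the theorem in Hamiltonian dynamics on which this rests. Let $h_1,\dots,h_k$ be functions of the actions $I\in\R^n$. Assume that, for every $v\ne0$, the derivatives $\partial_vh_1,\dots,\partial_vh_k$ have no common factor at any point. This is generic for $k\ge2$. Then \emph{any commuting Hamiltonians $H_1,\dots,H_k$ close to $h_1,\dots,h_k$ are functions of $n$ new smooth action variables} (Theorem \ref{thm:normal}). Thus one additional integral forces complete integrability, however large $n$ is. For instance, a Hamiltonian close to $\frac12\sum I_j^2$ with a first integral close to $\frac13\sum I_j^3$ is completely integrable, away from the walls $I_i=I_j$ and $I_j=0$.

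The first order part of this statement goes back to Poincar\'e \cite[Ch.~V]{Poi}, see also \cite{Ko}: an additional integral forces Fourier coefficients of the perturbation to vanish on resonances. Zakharov and Schulman \cite{ZS} drew formal consequences of the same kind for wave systems. Algebraically it is a division lemma of de Rham type \cite{dR}. The convergence theorems of Vey \cite{Ve} and Ito \cite{It} assume that all $n$ integrals are given. Those of R\"ussmann \cite{Rus}, Stolovitch \cite{St} and Chen--Damjanovi\'c--Petkovi\'c \cite{CDP} assume an arithmetic condition. The use of commutation relations inside a Newton scheme is taken from Moser \cite{Mo} and Damjanovi\'c--Katok \cite{DK}. To our knowledge Theorems \ref{thm:normal} and \ref{thm:moduli} are new. Their new ingredient is a quantitative Hartogs argument. Coprimality puts each resonance in complex codimension two, so that one can divide across it, with bounds that are uniform over all resonances. Small divisors then never appear.

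The paper is arranged as follows. Section \ref{sec:toric} introduces toric coisotropic submanifolds and coprimality. Section \ref{sec:division} contains the division estimates. In Section \ref{sec:normal} we prove the normal form theorem, and in Section \ref{sec:moduli} we apply it to the moduli problem. Section \ref{sec:examples} gives examples, and shows that coprimality cannot be dropped. An appendix lists the standard estimates that we use.

\section{Toric coisotropic submanifolds}\label{sec:toric}

In this section we describe the Jacobi manifolds that we work with (Example \ref{ex:models}) and reduce the coisotropic condition to a commutation relation (Lemma \ref{lem:graph}). We then define coprimality (Definition \ref{def:coprime}) and prove that it is generic (Proposition \ref{prop:generic}).

\subsection{The ambient Jacobi manifold}

Let $\T^n=\R^n/2\pi\Z^n$ and $V=\R^N$, where $N\ge\max(n,2)$. Write points of $V$ as $x=(I,c)$ with $I\in\R^n$, and put $V_0=\{c=0\}\supset\Z^n$. On $\T^n\times V$ consider the Poisson bracket
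\[
\{F,G\}=\sum_{j=1}^n\left(\partial_{I_j}F\,\partial_{\phi_j}G-\partial_{\phi_j}F\,\partial_{I_j}G\right).
\]
If $h$ and $g$ depend on $x$ only and $m\in\Z^n$, then
\begin{equation}\label{eq:mode}
\{h,\,g\,e^{im\cdot\phi}\}=i\,(\partial_mh)\,g\,e^{im\cdot\phi},
\end{equation}
where $\partial_v$ denotes the derivative in the direction $v\in V$.

Put $M=\T^n\times\bbS^{N-1}$. The functions on $\T^n\times(V\smallsetminus0)$ which are positively homogeneous of degree one are the sections of a line bundle over $M$. They are closed under the bracket, so $M$ is a Jacobi manifold.

\begin{example}\label{ex:models}
For $N=n$, $M$ is the cosphere bundle of $\T^n$ with its contact structure. For $N>n$, the open set $\{x_N>0\}$ is the Poisson manifold $\T^n\times\R^{N-1}$, which for $N=n+1$ is $T^*\T^n$. Thus $M$ contains the action--angle models of symplectic and Poisson geometry. In particular it contains $\T^n\times(0,\infty)^n$, a dense open subset of the standard symplectic $\R^{2n}$.
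\end{example}

A hat will denote the cone over a subset of $M$ or of $\bbS^{N-1}$. By \cite[\S3.1]{LOTV}, a submanifold $S'\subset M$ is coisotropic if and only if $\widehat{S'}$ is. Hamiltonian isotopies of $M$ correspond to isotopies generated by homogeneous Hamiltonians.

Let $Z\subset\bbS^{N-1}$ be a compact submanifold without boundary, of dimension $d\ge1$ and codimension $k\ge1$. We call $S=\T^n\times Z$ a \emph{toric} submanifold. Near any point of $\widehat Z$ we can divide the coordinates $x_1,\dots,x_N$ into two groups $(\xi,y)$ so that $\widehat Z=\{y=f(\xi)\}$. The cone over a submanifold $S'$ which is $C^1$-close to $S$ is then locally a graph $\{y=F(\phi,\xi)\}$.

\begin{lemma}\label{lem:graph}
This graph is coisotropic if and only if the functions $H_i=y_i-F_i(\phi,\xi)$, $i=1,\dots,k$, commute. In particular $S$ is coisotropic.
\end{lemma}

\begin{proof}
The brackets $\{H_i,H_j\}$ do not depend on $y$. So they vanish on the graph if and only if they vanish identically.
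\end{proof}

Fix a tubular neighborhood of $Z$. It gives a tubular neighborhood $NS=\T^n\times NZ$ of $S$, in which toric submanifolds near $S$ are the $\T^n$-invariant sections. We identify these with $\Gamma(NZ)$. As in \cite[\S4.4]{LOTV}, two coisotropic sections of $NS$ are \emph{Hamiltonian equivalent} if a Hamiltonian isotopy carries one to the other through images of sections.

\subsection{Coprimality}

We say that a smooth germ $\sigma=(\sigma_1,\dots,\sigma_k)$ at a point is \emph{coprime} if the Taylor series of its components have no common non-invertible factor in the ring of real formal power series. This holds, for instance, if $\sigma$ does not vanish at the point, or if $d\sigma$ has rank at least two there.

We say that $\sigma$ is \emph{$\mu$-coprime} if, on some $2$-plane through the point, the Taylor series of its components generate an ideal of codimension at most $\mu$.

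\begin{lemma}\label{lem:open}
A germ in at least two variables is coprime if and only if it is $\mu$-coprime for some $\mu$. Being $\mu$-coprime is an open condition on the $\mu$-jet, and it implies that this jet is non-zero.
\end{lemma}

\begin{proof}
The power series ring is factorial. So $\sigma$ is coprime if and only if it generates the unit ideal or an ideal of height at least two. In the latter case generic linear equations cut the quotient ring down to dimension zero on a $2$-plane. Conversely, a common factor restricts to a common factor on every plane.

Let $\mathfrak a$ be the ideal on the plane and $\mathfrak m$ the maximal ideal. By Nakayama's lemma, $\mathfrak a$ has codimension at most $\mu$ if and only if $\mathfrak a+\mathfrak m^{\mu+1}$ does, and then $\mathfrak m^\mu\subset\mathfrak a$. This is a lower bound on the rank of a matrix which depends linearly on the $\mu$-jet.
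\end{proof}

\begin{definition}\label{def:coprime}
A map $h$ from an open subset of $V$ to $\R^k$ is \emph{coprime at $x$} if the germ of $\partial_vh$ at $x$ is coprime for every $v\in V_0\smallsetminus0$. The submanifold $Z$ is \emph{coprime} if, for every $v\in V_0\smallsetminus0$, the section of the normal bundle of $\widehat Z$ defined by the constant vector $v$ is coprime at every point.
\end{definition}

If $\widehat Z=\{y=f(\xi)\}$ and $h=y-f(\xi)$, then $\partial_vh$ depends on $\xi$ only and represents that section. So $Z$ is coprime exactly when these local maps $h$ are. By Lemma \ref{lem:open}, a single $\mu$ works for all unit vectors $v$ and all $x$ in a compact set. The same $\mu$ works for nearby points and for $C^{\mu+1}$-close data.

Call $x\in\widehat Z$ \emph{non-resonant} if no $m\in\Z^n\smallsetminus0$ is tangent to $\widehat Z$ at $x$.

\begin{lemma}\label{lem:dense}
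If $Z$ is coprime, then non-resonant points are dense in $\widehat Z$. Over a non-resonant point $x$, each characteristic leaf of $\T^n\times\widehat Z$ is dense in $\T^n\times\{x\}$.
\end{lemma}

\begin{proof}
The zero set of the coprime section $\partial_mh$ is closed and nowhere dense, so Baire's theorem gives the first claim. The leaves over $x$ are the orbits of the subgroup of $\T^n$ generated by the directions $\partial_Ih_1(x),\dots,\partial_Ih_k(x)$. This subgroup is dense when no $m\ne0$ is orthogonal to all of them.
\end{proof}

The lemma is local, and it holds with the same proof for any graph $\{y=f(\xi)\}$ such that $y-f(\xi)$ is coprime.

\begin{proposition}\label{prop:generic}
Let $k\ge2$.
\begin{enumerate}
\item Let $K$ be a compact subset of an open set $D\subset V$. The maps which are coprime on $K$ form an open and dense subset of $C^\infty(D,\R^k)$.
\item If $d\ge2$, coprime submanifolds are open and dense, in the $C^\infty$-topology, among all $Z\subset\bbS^{N-1}$ of dimension $d$ and codimension $k$.
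\end{enumerate}
\end{proposition}

\begin{proof}
Openness was noted above. Let $\Sigma_\mu$ be the algebraic set of $\mu$-jets of pairs of functions of two variables $X_1,X_2$ which are not $\mu$-coprime. Its codimension tends to infinity with $\mu$. We recall the argument, which is Tougeron's \cite{Tou}, working over $\C$. For $\nu>\mu$, the set $\Sigma_\nu$ lies in the preimage of $\Sigma_\mu$. Any $\mu$-jet becomes coprime after adding $(X_1^{\mu+1},X_2^{\mu+1})$. So, for large $\nu$, the set $\Sigma_\nu$ does not contain the preimage of any irreducible component of $\Sigma_\mu$, and its codimension is strictly larger.

(1) Restrict the first two components of $\partial_vh$ to the first coordinate plane. For fixed $v\neq0$, this defines a linear surjection from $(\mu+1)$-jets of $h$ to $\mu$-jets of pairs. The jets which are sent to $\Sigma_\mu$ by some unit vector $v$ form a semialgebraic set of codimension at least $\operatorname{codim}\Sigma_\mu-N$. For large $\mu$, Thom's transversality theorem shows that a generic $h$ avoids this set.

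(2) In suitable linear coordinates, $\widehat Z$ is locally the set of points $t\,(1,w,f(w))$ with $t>0$ and $w\in\R^d$. The normal component of $v=(v_0,v',v'')$ is
\[
v''-v_0f(w)-df(w)(v'-v_0w).
\]
If $v_0=0$ and $v'=0$, it does not vanish. Otherwise, fix a point $w$ and let $f$ vary. If $v'\ne v_0w$, the $\mu$-jet of this expression at $w$ is arbitrary. If $v'=v_0w$, it is arbitrary except for its linear terms. So the bad jets of $f$ have codimension at least $\operatorname{codim}\Sigma_\mu-N-4$, and we conclude as in (1).
\end{proof}

\section{Division across resonances}\label{sec:division}

By \eqref{eq:mode}, the linearized conjugacy equation asks us to divide a vector $u$ by a vector $\sigma=\partial_mh$, knowing that $\sigma\wedge u$ is small. In this section we do so on small complex balls (Lemma \ref{lem:division}), and then solve the linearized equation approximately (Proposition \ref{prop:linear}). We write $A\lesssim B$ for $A\le CB$. The constant $C$ may depend on the unperturbed data and on the orders of the derivatives involved, but not on the scale $\rho$ or on the perturbation.

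\subsection{The holomorphic division lemma}

Let $B(r)\subset\C^N$ be the ball of radius $r$ about the origin.

\begin{lemma}\label{lem:division}
Let $\mathcal K$ be a compact set of polynomial maps $\R^N\to\R^k$ of degree at most $\mu+1$, all $\mu$-coprime at $0$. There are a neighborhood $\mathcal N$ of $\mathcal K$ among polynomial maps of that degree, and numbers $\gamma,\rho_*\in(0,1)$, with the following property. Let $\rho\le\rho_*$, and let $\sigma,u:B(16\rho)\to\C^k$ be bounded holomorphic maps such that $|\sigma-P|\le\rho^{\mu+1}$ for some $P\in\mathcal N$. Then there is a holomorphic function $g$ on $B(\gamma\rho)$ with
\[
|g|\lesssim\rho^{-\mu}\sup|u|,\qquad |u-\sigma g|\lesssim\rho^{-3\mu}\sup|\sigma\wedge u|.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near one $P_0\in\mathcal K$. Let $e_1,e_2$ be an orthonormal basis of a plane on which $P_0$ is $\mu$-coprime. Put $e=\sup|\sigma\wedge u|$.

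\emph{Step 1: division on two-dimensional slices.} Consider
\[
F(\lambda_1,\lambda_2;\tau)=P(z+\lambda_1v+\lambda_2e_2),\qquad \tau=(P,z,v),
\]
as a holomorphic germ at $\lambda=0$, $\tau=(P_0,0,e_1)$. By the Weierstrass preparation theorem, the quotient of the ring of germs by the components of $F$ is generated by $\mu$ elements over the ring of germs in $\tau$. Apply the Cayley--Hamilton theorem to multiplication by $\lambda_j$. We obtain, on a fixed neighborhood, identities
\[
a^j\cdot F=A_j(\lambda_j;\tau),\qquad j=1,2,
\]
where $a^j$ is a bounded holomorphic $\C^k$-valued map and $A_j$ is a monic polynomial of degree $\mu$ in $\lambda_j$. Choose $\mathcal N$, $\rho_*$ and an open set $\mathcal V\subset B(2)$ containing $e_1$ so that these identities hold for $P\in\mathcal N$, $v\in\mathcal V$, $|z|<\rho$ and $|\lambda_j|<5\rho$.

Fix such $z$ and $v$, and regard $\sigma,u$ as functions on the bidisc $|\lambda_j|<5\rho$. Put $\beta=1/(4\mu+4)$. Since $A_j$ has $\mu$ roots, there is $r_j\in[3\rho,4\rho]$ such that $|A_j|\ge(\beta\rho)^\mu$ on the annulus $R_j=\{||\lambda_j|-r_j|\le\beta\rho\}$. The function $s_j=a^j\cdot\sigma$ differs from $A_j$ by $O(\rho^{\mu+1})$. Hence $|s_j|\gtrsim\rho^\mu$ when $\lambda_j\in R_j$. On that part of the bidisc define $g_j=(a^j\cdot u)/s_j$. The identity
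\[
s_ju_i-\sigma_i(a^j\cdot u)=\sum_l a^j_l(\sigma_lu_i-\sigma_iu_l)
\]
gives $|u-\sigma g_j|\lesssim\rho^{-\mu}e$. On $R_1\times R_2$ we therefore have $|\sigma(g_1-g_2)|\lesssim\rho^{-\mu}e$. Multiplying by $a^1$ yields $|g_1-g_2|\lesssim\rho^{-2\mu}e$.

Write $g_1=g^++g^-$, where $g^+$ and $g^-$ collect the non-negative and the negative powers in the Laurent expansion in $\lambda_1$. For $\lambda_2\in R_2$, the function $g_2$ is holomorphic on the whole $\lambda_1$-disc. So $g^-$ is also the negative part of $g_1-g_2$. Cauchy's formula on the inner boundary of $R_1$ gives $|g^-|\lesssim\rho^{-2\mu}e$ on the torus $|\lambda_1|=r_1$, $|\lambda_2|=r_2$. On this torus $u-\sigma g^+=(u-\sigma g_1)+\sigma g^-$. Since $g^+$ is holomorphic on the bidisc bounded by the torus, the maximum principle gives
\begin{equation}\label{eq:slice}
|u-\sigma g^+|\lesssim\rho^{-2\mu}e\qquad\text{for }|\lambda_1|,|\lambda_2|\le3\rho.
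\end{equation}

\emph{Step 2: a quotient which is holomorphic in all variables.} Let $Q$ be a complex polynomial of degree at most $\mu+1$ whose largest coefficient has modulus one. There are $v\in\mathcal V$ and $r\in(1,2)$ such that $Q(\lambda v)\neq0$ for $|\lambda|=r$. The set of these $Q$ is compact. So there is $\gamma\in(0,1)$, independent of $Q$, such that $v$ and $r$ can be chosen with
\[
|Q(z+\lambda v)|\ge\gamma\qquad\text{for }|z|\le\gamma,\ |\lambda|=r.
\]
By Lemma \ref{lem:open}, some component $P_i$ has a coefficient of order at most $\mu$ which is bounded away from zero on $\mathcal N$. Then the largest coefficient of $z\mapsto P_i(\rho z)$ has modulus $\gtrsim\rho^\mu$. Normalize this polynomial and choose $v,r$ as above. For small $\rho$ we get $|\sigma_i(z+\lambda v)|\gtrsim\rho^\mu$ whenever $|z|\le\gamma\rho$ and $|\lambda|=r\rho$. Define
\[
g(z)=\frac1{2\pi}\int_0^{2\pi}\frac{u_i}{\sigma_i}\big(z+r\rho e^{\sqrt{-1}\,\theta}v\big)\,d\theta .
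\]
This function is holomorphic on $B(\gamma\rho)$ and satisfies the first estimate.

Now fix $z$, and let $g^+$ be the function of Step 1 for the slice determined by $z$ and $v$. By \eqref{eq:slice}, $|u_i/\sigma_i-g^+|\lesssim\rho^{-3\mu}e$ on the circle of integration. The mean value property of $g^+$ gives $|g(z)-g^+(0,0)|\lesssim\rho^{-3\mu}e$. The second estimate follows from \eqref{eq:slice} at $\lambda=0$.
\end{proof}

\subsection{The linearized equation}

Let $K\subset V$ be compact, and let $K_\delta$ be its open $\delta$-neighborhood. We write $\|\cdot\|_l$ for the $C^l$-norm on $\T^n\times V$, and $|\cdot|_\delta$ for the supremum on $\T^n\times K_\delta$. Angle brackets denote the mean over $\T^n$.

Fix $h^0\in C_c^\infty(V,\R^k)$, $\delta_0>0$ and $\mu$ such that $\partial_vh^0$ is $\mu$-coprime at every point of $\overline{K_{\delta_0}}$, for every $v\in V_0\smallsetminus0$. For $\R^k$-valued $h$ and $u$ put
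\[
d_hu=\big(\{h_i,u_j\}-\{h_j,u_i\}\big)_{i<j}.
\]

\begin{proposition}\label{prop:linear}
There are $\eta_0,\rho_*\in(0,1)$ with the following property. Let $h\in C_c^\infty(V,\R^k)$ and $u\in C_c^\infty(\T^n\times V,\R^k)$ satisfy
\[
\|h-h^0\|_{\mu+3}\le\eta_0,\qquad\|u\|_0\le1,\qquad\langle u\rangle=0.
\]
Let $\delta\in[\delta_0/2,\delta_0]$ and $\rho\le\rho_*$. Then there is $G\in C^\infty_c(\T^n\times V)$ such that, for all $l\ge0$ and $p>n$,
\begin{align}
\|G\|_l&\lesssim\rho^{-l-n-\mu}\,(|u|_\delta+T_p),\label{eq:G}\\
|u-\{h,G\}|_{\delta-3\rho}&\lesssim\rho^{-n-3\mu}\,(|d_hu|_{\delta-\rho}+\rho^{-1}T_p),\label{eq:error}
\end{align}
where $T_p=\rho^p(1+\|h\|_p+\|u\|_p)$.
\end{proposition}

\begin{proof}
Write $u=\sum_{m\ne0}u_m(x)e^{im\cdot\phi}$. Fix $m$ and put $\sigma=|m|^{-1}\partial_mh$. By \eqref{eq:mode},
\[
|\sigma\wedge u_m|_{\delta-\rho}\lesssim|d_hu|_{\delta-\rho}.
\]
Let $\sigma^\rho$ and $u_m^\rho$ be the entire approximations of Appendix \ref{app}. Fix $x\in K_{\delta-2\rho}$. On the complex ball $x+B(16\rho)$, the estimates \eqref{eq:A1}--\eqref{eq:A4} give
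\[
|u_m^\rho|\lesssim\min\big(1,\,|u|_\delta+T_p\big),\qquad
|\sigma^\rho\wedge u_m^\rho|\lesssim|d_hu|_{\delta-\rho}+\rho^{-1}T_p .
\]
Moreover, $\sigma^\rho$ differs by $O(\rho^{\mu+2})$ from the Taylor polynomial $P$ of $\sigma$ at $x$ of degree $\mu+1$.

Let $\mathcal K$ be the set of Taylor polynomials of degree $\mu+1$ of the maps $\partial_vh^0$, for unit vectors $v\in V_0$, at points of $\overline{K_{\delta_0}}$. It is compact, and $P\in\mathcal N$ if $\eta_0$ is small. Lemma \ref{lem:division} gives a holomorphic function $g_{m,x}$ on $x+B(\gamma\rho)$, with bounds which are independent of $m$ and $x$. At real points, $|\sigma-\sigma^\rho|\lesssim\rho^{-1}T_p$ and $|u_m-u_m^\rho|\lesssim T_p$. Therefore
\[
|g_{m,x}|\lesssim\rho^{-\mu}(|u|_\delta+T_p),\qquad
|u_m-\sigma g_{m,x}|\lesssim\rho^{-3\mu}(|d_hu|_{\delta-\rho}+\rho^{-1}T_p),
\]
the second estimate holding at real points.

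Take a partition of unity $(\chi_x)$ on $V$, consisting of the translates of one function by a lattice of mesh comparable to $\rho$. We can arrange that $\chi_x$ is supported within distance $\gamma\rho/2$ of $x$, and that $\|\chi_x\|_l\lesssim\rho^{-l}$. Put $g_m=\sum\chi_xg_{m,x}$, the sum being over lattice points in $K_{\delta-2\rho}$, and
\[
G=\operatorname{Re}\sum_{0<|m|\le1/\rho}\frac{g_m}{i|m|}\,e^{im\cdot\phi}.
\]
There are $O(\rho^{-n})$ terms, so Cauchy's inequalities give \eqref{eq:G}. The functions $\chi_x$ that we kept add up to one on $K_{\delta-3\rho}$, and $\sum_{|m|>1/\rho}|u_m|\lesssim\rho^{-n}T_p$. Hence \eqref{eq:mode} gives \eqref{eq:error}. Note that the construction of $G$ does not involve $p$.
\end{proof}

\section{Commuting Hamiltonians and complete integrability}\label{sec:normal}

In this section we prove the normal form theorem (Theorem \ref{thm:normal}) and record its linear version (Corollary \ref{cor:linear}).

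\begin{theorem}\label{thm:normal}
Let $D\subset V$ be open, let $K\subset D$ be compact, and let $h^0:D\to\R^k$ be smooth and coprime at every point of $K$. There is a neighborhood $D'$ of $K$ with the following property. For every integer $r$ and every $\eta>0$, there are an integer $p\ge r$ and $\eps>0$ such that, if $H:\T^n\times D\to\R^k$ is smooth and
\[
\{H_i,H_j\}=0\quad\text{for all }i,j,\qquad\|H-h^0\|_{C^p(\T^n\times D)}<\eps,
\]
then there is a $C^\infty$ Poisson diffeomorphism $\Phi$ of $\T^n\times V$ with $\|\Phi-\id\|_r<\eta$ for which $H\circ\Phi$ is independent of $\phi$ on $\T^n\times D'$. Moreover, $\Phi$ preserves $c$ and the periods of $I\cdot d\phi$ on the symplectic leaves.
\end{theorem}

For $N=n$, the $n$ functions $I_j\circ\Phi^{-1}$ are independent commuting first integrals of every $H_i$. An open region is then entirely foliated by invariant Lagrangian tori.

\begin{proof}
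Choose $\delta_0$ and $\mu$ as in Section \ref{sec:division}, with $\overline{K_{3\delta_0}}\subset D$, and put $D'=K_{\delta_0/2}$. Multiply $h^0$ and $H$ by a cut-off function of $x$ which equals one on $K_{2\delta_0}$. They are now globally defined, and the components of $H$ commute over $K_{2\delta_0}$. We may assume $r\ge\mu+3$. Put $b=2n+3\mu+4$. From now on, a subscript on $H$, $h$ or $u$ numbers the steps of the iteration.

\emph{Step 1: one Newton step.} Suppose that the components of $H$ commute over $K_{\delta}$ and that $\|H-h^0\|_{\mu+3}\le\eta_0/2$. Put $h=\langle H\rangle$ and $u=H-h$, and let $G$ be given by Proposition \ref{prop:linear}. Put $E=|u|_\delta+T_p$.

By \eqref{eq:A2}, the first derivatives of $u$ are $O(\rho^{-1}E)$ over $K_{\delta-\rho}$. The commutation relations say that each component of $d_hu$ is minus the bracket of two components of $u$. Hence $|d_hu|_{\delta-\rho}\lesssim\rho^{-2}E^2$.

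Assume that $\|G\|_2\le1$. Let $\Psi$ be the time-one map of the vector field $\{G,\cdot\}$, and put $H^+=H\circ\Psi$ and $u^+=H^+-\langle H^+\rangle$. By \eqref{eq:A5},
\[
H^+-h=(u-\{h,G\})+\{G,u\}+O(\|G\|_2^2).
\]
Since $h$ is independent of $\phi$, we have $|u^+|_{\delta-3\rho}\le2|H^+-h|_{\delta-3\rho}$. So \eqref{eq:G}, \eqref{eq:error} and \eqref{eq:A5} give, for all $p>n$ and $l\ge1$,
\begin{equation}\label{eq:step}
|u^+|_{\delta-3\rho}\lesssim\rho^{-b}(E^2+T_p),\qquad \|H^+\|_l\lesssim\|H\|_l+\|G\|_{l+1}.
\end{equation}

\emph{Step 2: the iteration.} Fix an integer $a>2b+r+3$ and put $p=8a$. For a small $\rho_0$, define
\[
\rho_{j+1}=\rho_j^{3/2},\qquad\delta_{j+1}=\delta_j-3\rho_j .
\]
Then $\delta_j>\delta_0/2$ for all $j$. Starting from $H_0=H$, apply Step 1 with the parameters $\delta_j,\rho_j$. This produces $G_j$, $\Psi_j$ and $H_{j+1}=H_j\circ\Psi_j$. We claim that, if $\rho_0$ and then $\eps$ are small enough,
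\begin{equation}\label{eq:induction}
|u_j|_{\delta_j}\le\rho_j^{\,a},\qquad1+\|H_j\|_p\le\rho_j^{-3p/4},\qquad\|G_j\|_{r+2}\le\rho_j
\end{equation}
for all $j$. The first two inequalities hold for $j=0$ by the choice of $\rho_0$ and $\eps$.

Assume the first two inequalities up to step $j$, and the third one before step $j$. The map $\Phi_j=\Psi_0\circ\dots\circ\Psi_{j-1}$ is then $O(\rho_0)$-close to the identity in $C^{r+1}$, with a constant independent of $j$. So $H_j=H\circ\Phi_j$ has commuting components over $K_{\delta_0}$ and satisfies $\|H_j-h^0\|_{\mu+3}\le\eta_0/2$. Thus Step 1 applies, with $T_p\lesssim\rho_j^{2a}$ and $E\lesssim\rho_j^a$. By \eqref{eq:G},
\[
\|G_j\|_l\lesssim\rho_j^{\,a-l-n-\mu}\qquad\text{for every }l.
\]
This gives the third inequality at step $j$. By \eqref{eq:step},
\begin{equation}\label{eq:growth}
|u_{j+1}|_{\delta_{j+1}}\lesssim\rho_j^{2a-b},\qquad
\|H_{j+1}\|_l\lesssim\|H_j\|_l+\rho_j^{-l}\quad(l\ge1).
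\end{equation}
We have $2a-b>3a/2$ and $\rho_{j+1}^{-3p/4}=\rho_j^{-9p/8}$. So the first two inequalities hold at step $j+1$, provided $\rho_0$ is small. This proves the claim.

\emph{Step 3: smoothness of the limit.} Fix $l>n$. The second estimate in \eqref{eq:growth} gives $\|H_j\|_l=O(C_l^{\,j}\rho_{j-1}^{-l})=O(\rho_j^{-3l/4})$ as $j\to\infty$. Hence $T_l=O(\rho_j^{l/4})$ at step $j$. The function $G_j$ does not depend on the index used in $T$, so \eqref{eq:step} holds with $l$ in place of $p$:
\[
|u_{j+1}|_{\delta_{j+1}}=O\Big(\rho_j^{-b}\big(|u_j|^2_{\delta_j}+\rho_j^{l/4}\big)\Big)\qquad\text{for every }l>n.
\]
Thus $|u_j|_{\delta_j}=O(\rho_j^{a'})$ implies $|u_j|_{\delta_j}=O(\rho_j^{a''})$, where $a''-2b=\frac43(a'-2b)$. Since $a>2b$, the sequence $|u_j|_{\delta_j}$ decays faster than every power of $\rho_j$. By \eqref{eq:G}, so does $\|G_j\|_l$ for every $l$.

Therefore $\Phi_j$ converges in $C^\infty$ to a Poisson diffeomorphism $\Phi$, with $\|\Phi-\id\|_r=O(\rho_0)$. The map $H\circ\Phi$ is independent of $\phi$ over $D'$. The last assertion holds because $\Phi$ is a limit of Hamiltonian diffeomorphisms.
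\end{proof}

\begin{corollary}\label{cor:linear}
Let $h^0$, $K$, $D$, $D'$ be as above. If $u:\T^n\times D\to\R^k$ is smooth, $\langle u\rangle=0$ and $d_{h^0}u=0$, then $u=\{h^0,G\}$ on $\T^n\times D'$ for some smooth function $G$.
\end{corollary}

\begin{proof}
Cut off as before, and multiply $u$ by a small constant. Apply Proposition \ref{prop:linear} repeatedly with $h=h^0$, putting $u_{j+1}=u_j-\{h^0,G_j\}$. Each $u_j$ has mean zero. By the Jacobi identity, $d_{h^0}u_j=0$ over $K_{\delta_0}$. So \eqref{eq:step} holds for $H_j=h^0+u_j$, even without the term $E^2$. Steps 2 and 3 now apply, and $G=\sum G_j$ converges in $C^\infty$.
\end{proof}

\section{Moduli of coisotropic sections}\label{sec:moduli}

In this section we glue the local normal forms and determine the moduli space (Theorem \ref{thm:moduli}). Then we compare the answer with the $L_\infty$-algebra of $S$ (Theorem \ref{thm:unobstructed}). Throughout, $S=\T^n\times Z$ and $Z$ is coprime.

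\subsection{The smooth moduli space}

\begin{theorem}\label{thm:moduli}
There are an integer $p$ and a $C^p$-open neighborhood $\mathcal U$ of zero in $\Gamma(NS)$ such that every coisotropic section $s\in\mathcal U$ is Hamiltonian equivalent to exactly one invariant section $\kappa(s)\in\Gamma(NZ)$. The map $\kappa$ is continuous in the $C^\infty$-topology.
\end{theorem}

\begin{proof}
Let $S'$ be a coisotropic submanifold near $S$. We first show that, for any given $r$, it is Hamiltonian equivalent to a toric submanifold which is $C^r$-close to $S$, provided $S'$ is close enough to $S$ in a suitable $C^p$. Below, ``close'' and ``small'' refer to a fixed large number of derivatives, at least $\max(r,\mu)+5$.

\emph{Step 1: local fibrations.} Cover $Z$ by the interiors of finitely many closed balls $K_\alpha\subset V\smallsetminus0$. Choose each of them inside a box $D_\alpha$ in which $\widehat Z=\{y=f(\xi)\}$. Over $D_\alpha$ the cone $\widehat{S'}$ is the zero set of $H=y-F(\phi,\xi)$. The components of $H$ commute by Lemma \ref{lem:graph}. Theorem \ref{thm:normal} gives $\Phi_\alpha$, close to the identity, such that
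\[
\Phi_\alpha^{-1}(\widehat{S'})\cap(\T^n\times D_\alpha')=\T^n\times Y_\alpha .
\]
Here $Y_\alpha$ is a submanifold close to $\widehat Z$. After slightly shrinking $D'_\alpha$ it is again a graph, and it is coprime by Lemma \ref{lem:open}.

For $a\in Y_\alpha$, the torus $\Phi_\alpha(\T^n\times\{a\})$ is close to $\T^n\times\{a\}$. It is Lagrangian in the same symplectic leaf and has the same periods. Hence it is a graph
\begin{equation}\label{eq:torus}
\big\{\big(\phi,\ a+\partial_\phi W_\alpha(a,\phi)\big):\phi\in\T^n\big\},\qquad\langle W_\alpha(a,\cdot)\rangle=0,
\end{equation}
where $\partial_\phi W_\alpha\in V_0$. The function $W_\alpha$ is smooth and small. We call $a$ the \emph{class} of the torus. It is the mean value of $x$ on the graph, so it is determined by the torus.

\emph{Step 2: the fibrations agree.} Dilating the local fibrations of Step 1 gives further local fibrations of $\widehat{S'}$. All the tori so obtained are unions of characteristic leaves. By Lemma \ref{lem:dense}, in each local fibration a dense set of points lies on tori which are closures of leaves.

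Let $L_1,L_2$ be the tori through a point $z$ in two local fibrations. If $L_1$ is the closure of the leaf through $z$, then $L_1\subset L_2$. Both are graphs over $\T^n$, so $L_1=L_2$. By continuity, $L_1=L_2$ for every $z$ in the overlap. Thus all these tori form one fibration of $\widehat{S'}$, and it is invariant under dilations.

Let $\widehat{Z'}$ be the set of their classes, which is a cone. A torus whose class $a$ has length one is close to $\T^n\times\{a\}$, and $a$ is close to $Z$. So $a$ lies well inside some $K_\alpha$, and the torus belongs to the local fibration over $Y_\alpha$. It follows that each torus is determined by its class and that $\widehat{Z'}$ coincides locally with the $Y_\alpha$. Hence $Z'=\widehat{Z'}\cap\bbS^{N-1}$ is a compact submanifold close to $Z$. The functions $W_\alpha$ glue to a smooth function $W$ on $\widehat{Z'}\times\T^n$, homogeneous of degree one in $a$.

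\emph{Step 3: the isotopy.} Extend $W$ to a small homogeneous function on $(V\smallsetminus0)\times\T^n$, supported over the tubular neighborhood of $Z$. The generating functions $tW$, $t\in[0,1]$, define diffeomorphisms
\[
\Theta_t:\big(\phi+t\,\partial_IW(a,\phi),\ a\big)\longmapsto\big(\phi,\ a+t\,\partial_\phi W(a,\phi)\big).
\]
They form a Hamiltonian isotopy with homogeneous Hamiltonians, so they descend to $M$. By \eqref{eq:torus}, $\Theta_1(\T^n\times Z')=S'$. All the submanifolds $\Theta_t(\T^n\times Z')$ are $C^1$-close to $S$, so they are images of sections. This proves existence.

\emph{Step 4: uniqueness.} Let $Z',Z''$ be images of sections of $NZ$, with $Z'$ coprime. Suppose that a Hamiltonian isotopy carries $\T^n\times Z'$ to $\T^n\times Z''$, and lift it to the cones. If $a\in\widehat{Z'}$ is non-resonant, then $\T^n\times\{a\}$ is the closure of a leaf. Its image is the closure of a leaf of $\T^n\times\widehat{Z''}$, so it lies in some $\T^n\times\{a''\}$ with $a''\in\widehat{Z''}$. Hamiltonian isotopies preserve $c$ and the periods of $I\cdot d\phi$. Hence $a''=a$. By Lemma \ref{lem:dense}, $Z'\subset Z''$, and therefore $Z'=Z''$.

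\emph{Step 5: continuity.} Let $s_0\in\mathcal U$ be coisotropic. Let $S_0$ be its toric normal form, which is coprime, and let $\Theta_1$ be the map of Step 3 for $s_0$. If $s\to s_0$ in $C^\infty$, then $\Theta_1^{-1}(s(S))\to S_0$ in $C^\infty$. Apply Steps 1--3 to $S_0$, with arbitrary $r$. They give toric submanifolds Hamiltonian isotopic to $s(S)$ which tend to $S_0$ in $C^r$. By Step 4, these are the images of the sections $\kappa(s)$.
\end{proof}

\begin{corollary}\label{cor:moduli}
The quotient of a neighborhood of $S$ in the space of coisotropic sections by Hamiltonian equivalence is homeomorphic to an open neighborhood of zero in the Fr\'echet space $\Gamma(NZ)$.
\end{corollary}

\begin{proof}
The map $\kappa$ is a continuous retraction of $\kappa^{-1}(\mathcal U)$ onto $\mathcal U\cap\Gamma(NZ)$, hence a quotient map. Its fibers are the equivalence classes.
\end{proof}

\subsection{Comparison with the $L_\infty$-algebra}

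Let $(\Gamma(\wedge^\bullet N_\ell S\otimes\ell)[1],\{\mathfrak m_j\})$ be the $L_\infty$-algebra of $S$, and let $H^\bullet(N_\ell{}^*S,\ell)$ be the cohomology of $\mathfrak m_1$, in the notation of \cite{LOTV}. By \cite[\S\S4.2, 4.4]{LOTV}, the $1$-cocycles are the infinitesimal coisotropic deformations. The $1$-coboundaries are the normal components of Hamiltonian vector fields.

\begin{theorem}\label{thm:unobstructed}
Averaging over $\T^n$ induces an isomorphism $H^1(N_\ell{}^*S,\ell)\cong\Gamma(NZ)$. Every infinitesimal coisotropic deformation of $S$ is the initial velocity of a smooth coisotropic deformation.
\end{theorem}

\begin{proof}
In the local description of Lemma \ref{lem:graph}, put $h=y-f(\xi)$. An infinitesimal deformation is a map $u(\phi,\xi)$, homogeneous of degree one, with $d_hu=0$. Coboundaries are the restrictions to $\widehat S$ of the maps $\{h,G\}$ with $G$ homogeneous. By \eqref{eq:mode}, invariant sections are cocycles and coboundaries have mean zero.

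Conversely, let $u$ be a cocycle with mean zero. By Corollary \ref{cor:linear}, locally $u=\{h,G\}$, and we may take $\langle G\rangle=0$. The restriction of $\{h,G\}$ to $\widehat S$ depends only on $G|_{\widehat S}$. By Lemma \ref{lem:dense}, a function on $\widehat S$ which has mean zero and is constant on the leaves vanishes. So the local functions $G|_{\widehat S}$ are unique. Hence they glue, and the result is homogeneous of degree one. This proves the first claim.

Any cocycle is thus the sum of an invariant section $s_0$ and the normal component of a Hamiltonian vector field $X$. The image of the coisotropic section $ts_0$ under the time-$t$ flow of $X$ is the required deformation.
\end{proof}

\begin{remark}
By \eqref{eq:mode}, $\mathfrak m_1$ vanishes on invariant cochains, and it commutes with averaging. So invariant $2$-cochains inject into $H^2(N_\ell{}^*S,\ell)$, which is infinite dimensional for $k\ge2$. The criterion $H^2=0$ of \cite[\S4.2]{LOTV} therefore does not apply. Nevertheless, taking Taylor series in Theorem \ref{thm:unobstructed} shows that $S$ is formally unobstructed too. For coprime toric submanifolds the formal and the smooth problem have the same answer, as Oh and Park asked.
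\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:cubic}
Let $N=n\ge3$ and $h=(\frac12\sum I_j^2,\ \frac13\sum I_j^3)$. Then $\partial_vh=(\sum v_jI_j,\ \sum v_jI_j^2)$. Suppose that the $I_j$ are distinct and non-zero. The differential of $\partial_vh$ has rank two unless $v$ is a multiple of a basis vector, and in that case $\partial_vh\neq0$. So $h$ is coprime, and Theorem \ref{thm:normal} applies to every compact subset of this region.

On the wall $I_1=I_2$, the vector $v=(1,-1,0,\dots,0)$ produces the common factor $I_1-I_2$. There the conclusion fails. Indeed, the functions
\[
h_1+\eps\cos(\phi_1-\phi_2),\qquad h_2+\eps(I_1+I_2)\cos(\phi_1-\phi_2)
\]
commute, and the flow of the first one contains a pendulum. Its linearization grows exponentially along the unstable equilibrium. This is impossible for a function of the actions.
\end{example}

\begin{example}\label{ex:veronese}
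Let $S=\T^n\times Z\subset T^*\T^n$ with $Z\subset\R^n$. The normal component of $v$ vanishes where $v$ is tangent to $Z$. Its derivative there is $-\mathrm{II}(v,\cdot)$, where $\mathrm{II}$ is the second fundamental form. So $Z$ is coprime if $\mathrm{II}(v,\cdot)$ has rank at least two for every non-zero tangent vector $v$.

This holds for the Veronese embedding $Z=\{ww^T:w\in\bbS^d\}$ of $\R P^d$, $d\ge2$, in the affine space of symmetric matrices with trace one. Indeed, for $v,v'\perp w$,
\[
\mathrm{II}(v,v')=vv'^{\,T}+v'v^T-2(v\cdot v')\,ww^T,
\]
which is injective in $v'$ when $v\ne0$. Taking $d=2$ and translating $Z$ into the positive orthant, we get a coisotropic $\T^5\times\R P^2\subset\R^{10}$. Its local moduli space is an open set in the space of sections of a rank three bundle over $\R P^2$.
\end{example}

\begin{example}\label{ex:fail}
Theorem \ref{thm:moduli} fails without a hypothesis on $Z$, in every codimension. Suppose that a piece of $Z\subset\R^n$ is a graph $y=f(\xi)$, where $f_1=\xi_1^2/2$ and $f_2,\dots,f_k$ are independent of $\xi_1$. Let $\phi_1$ be the angle conjugate to $\xi_1$. Replace $f_1$ by $f_1+\eps\chi(\xi)\cos\phi_1$, where $\chi$ is a cut-off function equal to one near $\xi=0$. By Lemma \ref{lem:graph} the result is coisotropic. Because of the pendulum, its linear holonomy grows exponentially along some leaf. On a toric submanifold linear holonomy grows at most linearly, so the two cannot be equivalent.
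\end{example}

\begin{remark}
Our results concern free torus orbits, and we have not tried to optimize the number $p$ of derivatives. The examples of \cite[\S12]{OP} and \cite[\S6]{LOTV} are cut out by affine functions of the actions and contain singular orbits. They are not covered here.
\end{remark}

\appendix

\section{Standard estimates}\label{app}

We use the analytic smoothing of Jackson, Moser and Zehnder, cf.~\cite{Sa}. Let $\vartheta$ be a function on $V$ whose Fourier transform is smooth, compactly supported, and equal to one near the origin. Then $\vartheta$ is entire, and it decays rapidly in every strip of bounded width. For $F\in C^\infty_c(V)$ put
\[
F^\rho(z)=\rho^{-N}\int_V\vartheta\big((z-x')/\rho\big)F(x')\,dx',\qquad z\in\C^N .
\]
This operation reproduces polynomials. Let $P^{l-1}_xF$ be the Taylor polynomial of $F$ of degree $l-1$ at a real point $x$, with $P_x^{-1}F=0$. For $|\zeta|\le16\rho$ and $l\ge0$, Taylor's formula gives
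\begin{equation}\label{eq:A1}
|F^\rho(x+\zeta)-P^{l-1}_xF(\zeta)|\lesssim\rho^l\|F\|_l .
\end{equation}
The interpolation inequality on the real ball of radius $\rho$ about $x$ reads
\begin{equation}\label{eq:A2}
\rho^{|\alpha|}|\partial^\alpha F(x)|\lesssim\sup_{|x'-x|\le\rho}|F(x')|+\rho^l\|F\|_l,\qquad|\alpha|\le l.
\end{equation}
It also holds on $\T^n\times V$. Combining the two estimates,
\begin{equation}\label{eq:A3}
|F^\rho(x+\zeta)|\lesssim\sup_{|x'-x|\le\rho}|F(x')|+\rho^l\|F\|_l .
\end{equation}
Next, for $|\operatorname{Im}z|\le16\rho$,
\begin{equation}\label{eq:A4}
\rho^l\|F_1F_2\|_l+|(F_1F_2)^\rho(z)-F_1^\rho(z)F_2^\rho(z)|\lesssim\rho^l\big(\|F_1\|_l\|F_2\|_0+\|F_1\|_0\|F_2\|_l\big).
\end{equation}
The bound on the first term is the usual product estimate. For real $z$, the bound on the second term follows from it and from \eqref{eq:A1}. It extends to the strip because $(F_1F_2)^\rho-F_1^\rho F_2^\rho$ has Fourier support in a ball of radius $O(1/\rho)$.

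Finally, let $G\in C^\infty_c(\T^n\times V)$ satisfy $\|G\|_2\le1$, and let $\Psi$ be the time-one map of $\{G,\cdot\}$. Taylor's formula and the tame estimates for flows and compositions (cf.~\cite{Ha}) give, for $l\geq1$,
\begin{equation}\label{eq:A5}
\begin{gathered}
\|\Psi-\id\|_l\lesssim\|G\|_{l+1},\qquad
\|F\circ\Psi\|_l\lesssim\|F\|_l+\|F\|_1\|G\|_{l+1},\\
\|F\circ\Psi-F-\{G,F\}\|_0\lesssim\|G\|_2^2\,\|F\|_2 .
\end{gathered}
\end{equation}

\end{document}
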